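\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amsfonts,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Bim}{Bim}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ad}{ad}
\newcommand{\BC}{\mathbb{C}}
\newcommand{\BP}{\mathbb{P}}
\newcommand{\BQ}{\mathbb{Q}}
\newcommand{\BZ}{\mathbb{Z}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\fv}{\mathfrak{v}}
\newcommand{\id}{\mathrm{id}}

\begin{document}

\title[Vector fields and automorphisms of $\BP^1$-bundles]{Vector fields and bimeromorphic automorphisms of $\BP^1$-bundles over poor manifolds}
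\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A compact complex manifold is called poor if it has neither divisors nor rational curves. Bandman and Zarhin proved that the bimeromorphic automorphism group of a non-trivial $\BP^1$-bundle over a poor K\"ahler manifold is very Jordan. We give a short proof of their theorem, in which the classification of fiberwise automorphisms is replaced by one computation with the ratio of two vertical vector fields. One clause of the original statement, that fiberwise automorphisms are determined by their restriction to an arbitrary fiber, is false. We give a counterexample and determine exactly when this clause holds. All other clauses are proved under the original hypotheses.
\end{abstract}

\subjclass[2020]{32M05, 32L05, 32J27, 14E07, 14J50}
\keywords{Automorphism groups, poor manifolds, $\BP^1$-bundles, vector fields, Jordan properties of groups}
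\maketitle

\section{Introduction}\label{intro}

Throughout, $X$ and $Y$ are connected compact complex manifolds. We write $\Aut(X)$ for the complex Lie group of biholomorphic selfmaps of $X$, $\Aut_0(X)$ for its identity component, $\Bim(X)$ for the group of bimeromorphic selfmaps, and $a(X)$ for the algebraic dimension. The first two notions below are due to V.L.~Popov \cite{Pop}, and the third to T.~Bandman and Yu.G.~Zarhin \cite{BZ}.

\begin{definition}
A group $G$ is
\begin{itemize}
\item {\sl bounded} if its finite subgroups have bounded order;
\item {\sl Jordan} if its finite subgroups have normal abelian subgroups of bounded index;
\item {\sl very Jordan} if $G/G_0$ is bounded for some normal abelian subgroup $G_0$.
\end{itemize}
\end{definition}

\begin{example}
\begin{enumerate}
\item $\Aut(X)$ is Jordan when $X$ is projective (Sh.~Meng, D.-Q.~Zhang, \cite{MZ}) or K\"ahler (J.H.~Kim, \cite{Kim}).
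\item For a complex torus $T$ with $a(T)>0$, the group $\Bim(T\times\BP^1)$ is not Jordan (Zarhin, \cite{Zar}).
\item If a $\BP^1$-bundle $X$ over a torus does not come from a rank two vector bundle, then $\Bim(X)$ is Jordan (C.~Shramov, \cite{Sh}).
\end{enumerate}
\end{example}

The paper \cite{BZ} treats tori of algebraic dimension zero, in the following more general setting.

\begin{definition}
A manifold $Y$ of positive dimension is {\sl poor} if it has no analytic subsets of codimension $1$ (so that $a(Y)=0$) and every holomorphic map $\BP^1\to Y$ is constant.
\end{definition}

\begin{definition}\label{erb}
Let $p:X\to Y$ be holomorphic. The triple $(X,p,Y)$ is an {\sl equidimensional rational bundle} if all fibers $P_y=p^{-1}(y)$ have dimension $1$, and the fibers over the complement of an analytic subset $Z\subsetneq Y$ are reduced and isomorphic to $\BP^1$. It is a {\sl $\BP^1$-bundle} if, moreover, $p$ is holomorphically locally trivial.
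\end{definition}

Put $\Aut(X)_p=\{f\in\Aut(X): p\circ f=p\}$. Let $\Gamma$ be the identity component of this group, and let $\Sigma$ be the set of $y\in Y$ for which the restriction $\Aut(X)_p\to\Aut(P_y)$ is not injective. The additive and multiplicative groups of $\BC$ are denoted by $\BC^+$ and $\BC^*$. Our purpose is to give a short proof of the main theorem of \cite{BZ}, in the following form.

\begin{theorem}\label{main}
For every equidimensional rational bundle $(X,p,Y)$ with poor base, the following hold.
\begin{enumerate}
\item $(X,p,Y)$ is a $\BP^1$-bundle (Proposition~\ref{bundle}).
\item $\Bim(X)=\Aut(X)$ (Proposition~\ref{bim}).
\item $\Sigma$ is empty, unless $\Gamma\cong\BC^+$ and $p$ has no holomorphic section. In that case $\Sigma$ is a non-empty analytic subset of pure codimension $2$ (Proposition~\ref{restriction}).
\end{enumerate}
If $Y$ is also K\"ahler and $X$ is not bimeromorphic to $Y\times\BP^1$, then (Corollary~\ref{gamma} and Theorem~\ref{kmain}):
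\begin{enumerate}
\setcounter{enumi}{3}
\item $\Aut_0(X)$ is commutative.
\item $\Aut(X)/\Aut_0(X)$ is bounded, so $\Bim(X)=\Aut(X)$ is very Jordan.
\item There is an exact sequence of complex Lie groups
$$1\to\Gamma\to\Aut_0(X)\to H\to1$$
in which $H$ is a complex torus and $\Gamma$ is trivial, $\BC^+$ or $\BC^*$.
\end{enumerate}
\end{theorem}

\begin{remark}
Only (3) differs from the statement in \cite{BZ}, where $\Sigma$ is asserted to be always empty. That assertion is false: Section~\ref{examples} gives a counterexample over every poor surface, in particular over every two-dimensional torus with $a(Y)=0$. We do not use (3) in proving the other parts.
\end{remark}

The proof in \cite{BZ} sorts the elements of $\Aut(X)_p$ into three types by their fixed loci. It studies the types and their interaction by means of transition functions and double covers, and arrives at a list of five possibilities for $\Aut(X)_p$. The later treatment \cite{BZ23}, which allows more general bases, also goes through three types. We work with the Lie algebra instead. The ratio $\varphi=h/e$ of two vertical vector fields is a meromorphic function, and a relation $[e,h]=\lambda e$ reads $e(\varphi)=\lambda$. So $\varphi$ either comes from $Y$ or trivializes the bundle. This gives $\dim\Gamma\le1$ for a non-trivial bundle (Lemma~\ref{key}), and the other components of $\Aut(X)_p$ need not be studied.

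Part (1) is deduced in \cite{BZ} from the purity theorem of C.P.~Ramanujam \cite{Ra}, whose algebraic version is due to I.~Dolgachev \cite{Dol}. We prove (1) directly, by applying a Wronskian to the sheaf $p_*K_X^{-1}$ familiar from the theory of conic bundles.

No result of \cite{BZ} or \cite{BZ23} is assumed, but several short arguments are taken from \cite{BZ} and reproved here. These are the proof of Proposition~\ref{bim}, the use of the invariant $\tr^2/\det$ (our $\delta$ is its infinitesimal form), and Steps 2 and 3 of Theorem~\ref{kmain}. Step 3 goes back in turn to \cite{MZ,Kim}. Behind Lemma~\ref{key} is S.~Lie's normal form $\partial_z,\ z\partial_z$ for a two-dimensional algebra of vector fields on a line. The counterexample is an instance of J.-P.~Serre's construction of rank two bundles (cf.\ \cite[Ch.~I, \S5]{OSS}).

Section~\ref{prel} lists the general results that we quote. Parts (1) and (2) are proved in Section~\ref{rational}. Section~\ref{vertical} deals with vertical vector fields and part (3), and Section~\ref{kahler} with parts (4)--(6). The counterexample occupies Section~\ref{examples}.

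\section{Preliminaries and notation}\label{prel}

{\bf Notation and assumptions.}
\begin{itemize}
\item $Y$ is poor of dimension $n$, and $(X,p,Y)$ and $Z$ are as in Definition~\ref{erb}. Thus $\dim X=n+1$.
\item Every proper analytic subset of $Y$ has codimension at least $2$. Since the fibers are curves, an analytic subset $A$ of an open set in $Y$ satisfies
\begin{equation}\label{codim}
\codim p^{-1}(A)\ge\codim A.
\end{equation}
\item A {\sl general} point is a point outside some proper analytic subset.
\end{itemize}

We use freely the theorems of Remmert and Grauert on proper images and direct images, and Hartogs extension across analytic sets of codimension at least $2$. We also quote the following.

\begin{itemize}
\item[{\bf F1.}] If the sections of a torsion-free coherent sheaf on a manifold extend across analytic subsets of codimension $\ge2$, then the sheaf is reflexive, hence locally free outside an analytic subset of codimension $\ge3$ (\cite[Ch.~II, \S1.1]{OSS}).

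\item[{\bf F2.}] The set where a holomorphic $n\times(n+1)$ matrix has rank less than $n$ is empty or has codimension $\le2$ (\cite{EN}).

\item[{\bf F3.}] A proper holomorphic submersion whose fibers are all isomorphic to $\BP^1$ is locally trivial (\cite{FG}).

\item[{\bf F4.}] A meromorphic map from a manifold to a compact manifold without rational curves is holomorphic (\cite[Proposition~1]{Fu80}).

\item[{\bf F5.}] Let $(M,\omega)$ be a connected compact K\"ahler manifold. The following results are due to A.~Fujiki and D.~Lieberman (\cite[Theorems 4.8, 5.5]{Fu78}, \cite[Proposition 2.2, Theorem 3.12]{Lie}).

(a) $\Aut_0(M)$ has finite index in the stabilizer of the class $[\omega]$ in $\Aut(M)$.

(b) $\Aut_0(M)$ has a closed connected normal subgroup $L$ such that $\Aut_0(M)/L$ is a complex torus and $L$ is a linear algebraic group acting meromorphically on $M$. In particular, the orbit maps of an algebraic subgroup $\BC^+$ or $\BC^*$ of $L$ extend to holomorphic maps $\BP^1\to M$.

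\item[{\bf F6.}] The group $\GL(m,\BQ)$ is bounded (Minkowski; see \cite[Section 9.1]{Serre}).
\end{itemize}

\section{Equidimensional rational bundles with poor base}\label{rational}

\begin{proposition}\label{bundle}
$(X,p,Y)$ is a $\BP^1$-bundle.
\end{proposition}

\begin{proof}
Let $S\subset X$ be the set where $dp$ has rank less than $n$. It misses the smooth reduced fibers, so $p$ is locally trivial over $Y\setminus Z$ by F3. It suffices to show that $S=\emptyset$: then all fibers are diffeomorphic, hence isomorphic to $\BP^1$, and F3 applies again.

By \eqref{codim} and Hartogs extension, the coherent sheaf $\EE=p_*K_X^{-1}$ satisfies the hypotheses of F1. So it is locally free outside an analytic set $Z'$ of codimension $\ge3$. In a local trivialization of $p$ over $Y\setminus Z$, the bundle $K_X^{-1}$ is the pullback of $\OO_{\BP^1}(2)$. Hence $\EE$ has rank $3$, and for $y\notin Z$ any local frame of $\EE$ restricts to a basis of $H^0(P_y,\OO(2))$.

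Take $x\in X$ with $p(x)\notin Z'$. Choose coordinates $x_0,\dots,x_n$ near $x$, and write $p=(p_1,\dots,p_n)$ in coordinates near $p(x)$. The formula
$$\theta(s)=\det\frac{\partial(p_1,\dots,p_n,s)}{\partial(x_0,\dots,x_n)}$$
defines a vector field $\theta$ near $x$ that is tangent to the fibers and vanishes exactly on $S$. A frame of $\EE$ near $p(x)$ is given near $x$ by holomorphic functions $s_0,s_1,s_2$. Consider their Wronskian
$$W=\det\bigl(\theta^j s_i\bigr)_{0\le i,j\le2}.$$
Locally on a fiber $P_y$ with $y\notin Z$, in an affine coordinate $z$, we have $\theta=\alpha\,\partial_z$ and, after a constant linear substitution, $(s_0,s_1,s_2)=\beta\cdot(1,z,z^2)$. Here $\alpha$ and $\beta$ have no zeros, and $W$ is a non-zero constant times $\alpha^3\beta^3$. So the zeros of the holomorphic function $W$ lie in $p^{-1}(Z)$, which has codimension $\ge2$. Therefore $W$ has no zeros. In particular $\theta$ does not vanish at $x$, that is, $x\notin S$.

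Thus $S$ lies in $p^{-1}(Z')$, which has codimension $\ge3$. By F2, $S$ is empty.
\end{proof}

\begin{proposition}\label{bim}
Let $(X',p',Y)$ be another $\BP^1$-bundle. Every bimeromorphic map $f:X\dashrightarrow X'$ is biholomorphic, and $p'\circ f=g\circ p$ for some $g\in\Aut(Y)$. In particular, $\Bim(X)=\Aut(X)$, and $\Aut(X)_p$ is normal in $\Aut(X)$.
\end{proposition}

\begin{proof}
The map $p'\circ f$ is holomorphic by F4, and it is constant on each $P_y\cong\BP^1$. So it equals $g\circ p$, where $g$ is holomorphic because $p$ has local sections. The same argument for $f^{-1}$ shows that $g$ is invertible. Replacing $p'$ by $g^{-1}\circ p'$, we may assume that $g=\id$.

The indeterminacy loci of $f$ and $f^{-1}$ have dimension at most $n-1$, so they project into an analytic set $A\subsetneq Y$. Over a ball $U$ on which both bundles are trivial, $f$ is therefore given by a holomorphic map $U\setminus A\to\PGL(2,\BC)$. Since $\codim A\ge2$ and $\PGL(2,\BC)$ is an affine variety, this map extends to a holomorphic map $U\to\PGL(2,\BC)$. Hence $f$ is biholomorphic.
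\end{proof}

Consequently, $X$ is bimeromorphic to $Y\times\BP^1$ if and only if the bundle $(X,p,Y)$ is trivial.

\section{Vertical vector fields on $\BP^1$-bundles over poor manifolds}\label{vertical}

The closed subgroup $\Gamma$ of $\Aut(X)$ has as its Lie algebra the finite-dimensional space $\fv=H^0(X,T_{X/Y})$ of holomorphic vector fields tangent to the fibers.

\begin{lemma}\label{key}
If $\dim\fv\ge2$, then the bundle $(X,p,Y)$ is trivial.
\end{lemma}

\begin{proof}
A non-zero $u\in\fv$ and a lift of an eigenvector of $\ad u$ on $\fv/\BC u$ span a two-dimensional subalgebra. Like every two-dimensional Lie algebra, it has a basis $e,h$ with $[e,h]=\lambda e$, $\lambda\in\BC$. As $T_{X/Y}$ is a line bundle, $h=\varphi e$ for a non-constant meromorphic function $\varphi$ on $X$. From $[e,\varphi e]=e(\varphi)e$ we get
$$e(\varphi)=\lambda.$$
If $\lambda=0$, then $\varphi$ is constant along the fibers and descends to $Y$, which contradicts $a(Y)=0$. So $\lambda\ne0$.

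On a general fiber, $e$ has two zeros counted with multiplicity. Since $d\varphi(e)=\lambda$, the form $d\varphi$ has two poles there, counted with multiplicity. A pole of $\varphi$ of order $m$ is a pole of $d\varphi$ of order $m+1$. Hence $\varphi$ has exactly one pole on this fiber, and it is simple. Thus $\varphi$ maps the general fiber isomorphically onto $\BP^1$, and $(p,\varphi):X\dashrightarrow Y\times\BP^1$ is bimeromorphic. By Proposition~\ref{bim} it is an isomorphism.
\end{proof}

In a local trivialization, a field $v\in\fv$ has the form
\begin{equation}\label{field}
v=(az^2+bz+c)\,\partial_z,
\end{equation}
with $a,b,c$ holomorphic functions on the base. The discriminant $\delta(v)=b^2-4ac$ is invariant under $\PGL(2,\BC)$. So it is a holomorphic function on $Y$, hence a constant.

\begin{corollary}\label{gamma}
If the bundle is non-trivial, then either $\Gamma=\{\id\}$, or $\fv=\BC v$ with $v\ne0$. In the second case $\Gamma\cong\BC^*$ if $\delta(v)\ne0$, and $\Gamma\cong\BC^+$ if $\delta(v)=0$.
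\end{corollary}

\begin{proof}
By Lemma~\ref{key}, $\dim\fv\le1$. Suppose that $\fv=\BC v\neq0$, so that $\Gamma=\exp(\BC v)$. If $\delta(v)=\mu^2\ne0$, then on each fiber $v=\mu z\partial_z$ in a suitable coordinate, and $\exp(tv)=\id$ exactly when $t\mu\in2\pi i\BZ$. If $\delta(v)=0$, then on a general fiber $v=\partial_z$ in a suitable coordinate, and $t\mapsto\exp(tv)$ is injective.
\end{proof}

The next proposition is needed only for part (3) of Theorem~\ref{main}.

\begin{proposition}\label{restriction}
The set $\Sigma$ is non-empty if and only if $\Gamma\cong\BC^+$ and $p$ has no holomorphic section. It is then analytic of pure codimension $2$.
\end{proposition}

\begin{proof}
We claim that $y\in\Sigma$ if and only if some non-zero $v\in\fv$ vanishes identically on $P_y$. Given such a $v$, its flow fixes $P_y$ pointwise. Conversely, let $\id\ne f\in\Aut(X)_p$ fix $P_y$ pointwise. The invariant $\tr^2/\det$ of the local matrices of $f$ is a holomorphic function on $Y$, so it is identically $4$. Normalized to have trace $2$, these matrices take the form $I+N$ with $N$ holomorphic and nilpotent. A change of trivialization conjugates $N$. Since $\mathfrak{sl}(2,\BC)=H^0(\BP^1,T_{\BP^1})$, the matrices $N$ define a non-zero $v\in\fv$ vanishing on $P_y$. This proves the claim.

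It follows that $\Sigma=\emptyset$ if the bundle is trivial (then $a,b,c$ are constants), if $\fv=0$, or if $\fv=\BC v$ with $\delta(v)\ne0$. There remains the case $\Gamma\cong\BC^+$, where $\fv=\BC v$ and $b^2=4ac$ in \eqref{field}. Now $\Sigma$ is a proper analytic subset of $Y$, given locally by the two equations $a=c=0$. So it is empty or of pure codimension $2$.

If $\Sigma=\emptyset$, the double zero of $v$ on each fiber is a holomorphic section, given by $z=-b/(2a)$ where $a\ne0$ and by $1/z=-b/(2c)$ where $c\ne0$.

Finally, suppose that $\Sigma\ne\emptyset$ and that $p$ has a section $\sigma$. Use trivializations in which $\sigma$ is $z=0$. The set $\{y: v(\sigma(y))=0\}$ contains $\Sigma$ and is given locally by the single equation $c=0$, so it is all of $Y$. Then $b=c=0$ identically, and $\Sigma$ is given by the single equation $a=0$. This contradicts $\codim\Sigma=2$.
\end{proof}

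\section{$\BP^1$-bundles with poor K\"ahler base}\label{kahler}

In this section $Y$ has a K\"ahler form $\omega_Y$. We begin with a standard observation.

\begin{lemma}\label{Xkahler}
$X$ is K\"ahler.
\end{lemma}

\begin{proof}
Local trivializations of $p$ give Fubini--Study metrics $h_i$ on the line bundle $T_{X/Y}$. Take a subordinate partition of unity $\rho_i$ on $Y$, and let $\eta$ be the Chern form of the metric $\prod h_i^{\rho_i\circ p}$. On each fiber, $\eta$ is a convex combination of Fubini--Study forms, hence positive. By compactness, $\eta+Cp^*\omega_Y$ is a K\"ahler form for large $C$.
\end{proof}

\begin{theorem}\label{kmain}
Suppose that the bundle $(X,p,Y)$ is non-trivial, and put $G=\Aut_0(X)$. Then $H=G/\Gamma$ is a complex torus, $G$ is commutative, and $\Aut(X)/G$ is bounded.
\end{theorem}

\begin{proof}
The subgroup $\Gamma$ is normal by Proposition~\ref{bim}, and F5 applies to $X$ by Lemma~\ref{Xkahler}.

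{\bf Step 1.} Let $L\subset G$ be as in F5(b). Being a connected linear algebraic group, $L$ is generated by algebraic subgroups isomorphic to $\BC^+$ or $\BC^*$. Their orbit maps extend to $\BP^1$, so $p$ is constant on their orbits. Hence $L\subset\Gamma$, and $H$ is a quotient of the torus $G/L$.

{\bf Step 2.} A holomorphic linear representation of $G$ that is trivial on $\Gamma$ is trivial, because its matrix entries are holomorphic functions on $H$. The group $\Gamma$ is connected of dimension at most $1$, hence commutative. So this remark applies to the adjoint action of $G$ on $\fv$, and $\Gamma$ is central. The remark now applies to the adjoint action of $G$ on its own Lie algebra, and $G$ is commutative.

{\bf Step 3.} The group $\Aut(X)/G$ acts on $H^2(X,\BQ)$. The kernel of this action fixes a K\"ahler class, so it is finite by F5(a). The image is bounded by F6. Hence $\Aut(X)/G$ is bounded.
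\end{proof}

Together with Corollary~\ref{gamma}, this gives (4)--(6) and completes the proof of Theorem~\ref{main}.

\section{Examples of $\BP^1$-bundles with non-injective restriction}\label{examples}

We show that the exceptional case in Theorem~\ref{main}(3) occurs.

\begin{proposition}
Over every poor surface $Y$ there is a rank two vector bundle $V$ such that $X=\BP(V)$ has a non-identity automorphism $f\in\Aut(X)_p$ fixing some fiber pointwise.
\end{proposition}

\begin{proof}
Fix $m>\dim H^2(Y,\OO)$; for a torus, $m=2$ will do. Choose disjoint coordinate balls $B_1,\dots,B_m$ with centers $y_i$, and denote the coordinates in each by $(u,w)$. Put $B_i^*=B_i\setminus\{y_i\}$ and $U=Y\setminus\{y_1,\dots,y_m\}$. For $c\in\BC$ define an extension on $B_i^*$,
$$E_i(c):\qquad 0\to\OO\xrightarrow{\ \alpha\ }\OO^2\xrightarrow{\ \beta\ }\OO\to0,$$
by
$$\alpha=\begin{pmatrix}u\\ w\end{pmatrix},\ \ \beta=c^{-1}(-w,\ u)\quad\text{if }c\ne0;\qquad
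\alpha=\begin{pmatrix}1\\ 0\end{pmatrix},\ \ \beta=(0,\ 1)\quad\text{if }c=0.$$
If $\kappa_i\in H^1(B_i^*,\OO)$ is the class of $E_i(1)$, then the class of $E_i(c)$ is $c\kappa_i$.

Since $H^1(B_i,\OO)=0$, the Mayer--Vietoris sequence gives an exact sequence
$$H^1(U,\OO)\to\bigoplus_{i=1}^m H^1(B_i^*,\OO)\to H^2(Y,\OO).$$
By the choice of $m$, there are $c_1,\dots,c_m$, not all zero, such that $(c_i\kappa_i)$ maps to zero. So there is an extension
$$0\to\OO\xrightarrow{\ \alpha\ }V_U\xrightarrow{\ \beta\ }\OO\to0$$
on $U$ whose restriction to each $B_i^*$ is isomorphic to $E_i(c_i)$. These isomorphisms glue $V_U$ and the trivial bundles $\OO_{B_i}^2$ into a vector bundle $V$ on $Y$.

The endomorphism $N=\alpha\circ\beta$ of $V_U$ vanishes nowhere and satisfies $N^2=0$. On $B_i^*$ its matrix is constant if $c_i=0$, and otherwise equals
$$c_i^{-1}\begin{pmatrix}-uw&u^2\\ -w^2&uw\end{pmatrix}.$$
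So $N$ extends to $V$, and $N(y_i)=0$ whenever $c_i\ne0$. The automorphism $f$ of $\BP(V)$ induced by $I+N$ is non-trivial on every fiber over $U$, and is the identity on $P_{y_i}$ whenever $c_i\ne0$.
\end{proof}

\begin{remark}
The treatment of Case {\bf B} in \cite[Section~4]{BZ} uses, near every fiber, a holomorphic fiber coordinate in which a unipotent automorphism becomes a translation. In the example there is no such coordinate near $P_{y_i}$ when $c_i\ne0$. Indeed, the fixed point of $f$ over $(u,w)\ne(0,0)$ is $(u:w)$, which has no limit at the origin. The fixed locus of $f$ is an almost section in the sense of \cite{BZ23}, but not a section.
\end{remark}

\end{document}
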